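# Local limit theorems for nonconventional sums under optimal tail and aperiodicity conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local central limit theorem for sums $\sum_{n\le N}G(F^{q_1(n)}x,\dots,F^{q_\ell(n)}x)$ on every mixing Young tower with square integrable return time, for forward and for backward orbits. The moment condition cannot be weakened. For $q_j(n)=jn$, the mixing form of the theorem holds if and only if $G$ is aperiodic for $F\times F^2\times\dots\times F^\ell$. The previous result required exponential tails, backward orbits and a condition at a periodic point. For general mixing processes with a nonlinear polynomial index, we prove the local limit theorem assuming only summable absolute regularity and approximation coefficients.

## 1. Introduction and results

Let $(X_p)_{p\in\mathbb Z}$ be random variables with common law $\mu$, and let $G$ be a bounded function of $\ell$ variables. Put
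$$\mathbf X_n=(X_{q_1(n)},\dots,X_{q_\ell(n)}),\qquad S_N=\sum_{n=1}^NG(\mathbf X_n),\qquad \sigma_N^2=\operatorname{Var}S_N,\qquad \bar G=\int G\,d\mu^\ell .$$

Suppose $G$ takes values in $\mathbb G$, which is either $\mathbb R$ with Lebesgue measure or $\mathbb Z$ with counting measure. Set $\Theta=\mathbb R\setminus\{0\}$ in the first case and $\Theta=[-\pi,\pi]\setminus\{0\}$ in the second. We say that the *local central limit theorem* (LCLT) holds if $\sigma_N^2\asymp N$ and
$$\sup_{u\in\mathbb G}\Big|\sqrt{2\pi}\,\sigma_N\,\mathbb E g(S_N-u)-e^{-(u-\bar GN)^2/2\sigma_N^2}\int_{\mathbb G}g\Big|\longrightarrow0 \tag{1}$$
whenever $g$ is continuous with compact support or is the indicator of a bounded interval.

### 1.1 Previous results

The central limit theorem for such sums is due to Kifer and Varadhan [KV]. For $q_j(n)=jn$, Hafouta and Kifer proved the LCLT for Doeblin chains [HK1], and for chains arising from uniformly expanding and Anosov maps [HK2]. To my knowledge, the strongest results are the following two theorems of Hafouta [H].

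* **Towers** [H, Theorems 3.4, 3.5]. The LCLT holds for $q_j(n)=jn$ along *backward* orbits of a *uniform* Young tower with *exponential* tails. One assumes that the variance $D_\ell^2$ associated with the last variable is positive. One also freezes the other variables along a periodic orbit, and assumes extra continuity there and aperiodicity of the resulting function of the last variable.
* **Mixing processes** [H, Theorems 2.4, 2.5]. Suppose that $q_\ell$ is nonlinear, that the nonlinear indices have gaps at least $n^\alpha$, and that $G$ is $\kappa$-Hölder. One assumes a $\phi$-mixing rate $O(r^{-\theta_1})$ and an $L^2$ approximation rate $O(r^{-\theta_2})$, with $\theta_1>\max(4,\frac3{2\alpha})$ and $\kappa\theta_2>\max(2,\frac3{2\alpha})$. There are further restrictions if some indices are linear. The LCLT then holds provided no $e^{itG}$, $t\in\Theta$, is a function of $x_1,\dots,x_{\ell-1}$.

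For $\ell=1$, towers with polynomial tails were treated by Gouëzel [G], and recently in the stable regime in [MPT]. The introduction of [H] explains that its method needs exponential tails in three places, and that it is unclear how to adapt Gouëzel's method to $\ell>1$.

We improve both theorems of [H].

### 1.2 The indices

Fix $0\le k\le\ell$. We always assume:

**(Q)** For $j\le k$, $q_j(n)=a_jn$ with integers $0<a_1<\dots<a_k$. For $j>k$, $q_j$ is integer valued and $q_j(n+1)-q_j(n)\to\infty$. There is $c_0\in(0,1)$ such that $q_j(n)<q_{j+1}(\lfloor c_0n\rfloor)$ for all $j<\ell$ and all large $n$.

We call the coordinates $j>k$ *sparse*. Condition **(Q+)**, which is assumed in the theorems of [H], says in addition that for $k<j<\ell$ every $c_0\in(0,1)$ works. Under (Q+), $\sigma_N^2/N$ has a limit $D^2$ in both of our settings (Lemma 2). One may then replace $\sigma_N$ by $D\sqrt N$ in (1).

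### 1.3 Young towers

Let $\mathcal A$ be an at most countable alphabet and let $\theta\in(0,1)$. Give $\mathcal A^{\mathbb N_0}$ the metric $\theta^{\min\{i:\,y_i\ne y'_i\}}$. Let $\mathfrak m$ be a probability measure on it. We assume that for each letter $e$ the measure $B\mapsto\mathfrak m(eB)$ has a density $g_e$ with respect to $\mathfrak m$, with $\operatorname{Lip}(\log g_e)\le C_0$. Let $R:\mathcal A\to\mathbb N$ be integrable, with $\gcd R=1$.

The tower is $\Delta=\{(y,i):0\le i<R(y_0)\}$, with base $\Delta_0=\{i=0\}$. The map $F$ climbs one level, and from the top level it returns to the base and shifts $y$. This is Young's tower in symbolic coordinates. It is called non-uniform in [H], and it includes the uniform towers. It has a unique absolutely continuous invariant probability, whose density is bounded above and below [Y].

We use the natural extension $(\Sigma,T,\mu)$. A point of $\Sigma$ is a *tiling* of $\mathbb Z$ by labelled intervals, where a tile labelled $e$ has length $R(e)$. The map $T$ is the left shift. Number the tiles consecutively so that tile $0$ contains the origin, and let $R_i$ be the length of tile $i$. Put $d(x,y)=\theta^s$, where $s$ is the least $|i|$ for which the $i$-th tiles of $x$ and $y$ differ. Forgetting the tiles with $i<0$ is a Lipschitz factor map onto $\Delta$.

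A *cylinder* prescribes finitely many consecutive tiles. A *local set* is a set of positive measure determined by the tiles meeting some fixed bounded interval.

Let $\omega$ have law $\mu$, and take either $X_p=T^p\omega$ or $X_p=T^{-p}\omega$. The first process projects to forward orbits of $F$, and the second to the Markov chain of [H]. We say that the *mixing LCLT* holds if $\sigma_N^2\asymp N$ and, for all local sets $A_0,\dots,A_\ell$, formula (1) holds with the expectation conditioned on
$$E_N=\{X_0\in A_0,\ X_{q_1(N)}\in A_1,\dots,X_{q_\ell(N)}\in A_\ell\}.$$
Taking all $A_i=\Sigma$ gives the LCLT.

Call a tiling *tame* if $\log R_i=o(|i|)$. Almost every tiling is tame. Write $x\sim y$ if $x$ and $y$ have the same tiles outside a bounded interval. Let
$$\mathbf T=T^{a_1}\times\dots\times T^{a_k}\times\mathrm{id}^{\ell-k}.$$
For tame $\mathbf x,\mathbf y\in\Sigma^\ell$ that differ only in coordinate $j$, with $x_j\sim y_j$, define
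$$h_j(\mathbf x,\mathbf y)=\sum_{n\in\mathbb Z}\big[G(\mathbf T^n\mathbf y)-G(\mathbf T^n\mathbf x)\big]\quad(j\le k),\qquad h_j(\mathbf x,\mathbf y)=G(\mathbf y)-G(\mathbf x)\quad (j>k).$$
For Lipschitz $G$ the series converges, because $\sum_i\theta^{|i|}R_i<\infty$. Let $\Gamma_G$ be the closed subgroup of $\mathbb R$ generated by all these numbers.

**Theorem A.** *Assume (Q) and $\int R^2d\mathfrak m<\infty$. Let $G:\Sigma^\ell\to\mathbb G$ be Lipschitz. For either direction of time, the following are equivalent.*

*(i) The mixing LCLT holds.*

*(ii) There are no $t\in\Theta$, $\lambda\in\mathbb S^1$ and measurable $u=u(x_1,\dots,x_k)\in\mathbb S^1$ such that $e^{itG}=\lambda\,u/(u\circ\mathbf T)$ holds $\mu^\ell$-a.e.*

*(iii) $\Gamma_G=\mathbb G$.*

If $G$ is defined on $\Delta^\ell$, then any $u$ as in (ii) is a function on $\Delta^k$. To see this, iterate the equation to express $u$ through $u\circ\mathbf T^n$, and approximate $u$ in $L^1$ by functions of the tiles near the origin.

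**Theorem A contains the tower theorem of [H].** The hypothesis there is the classical aperiodicity, for $F^{\ell n_0}$, of the function obtained by freezing $x_1,\dots,x_{\ell-1}$ along an orbit of period $n_0$. By (ii)⇔(iii) in one variable, the homoclinic sums of that function generate $\mathbb G$. These sums are particular values of $h_\ell$, so (iii) holds.

For the next three examples, suppose that tile lengths $1$ and $2$ occur, and let $f=1_{\Delta_0}$. Splitting the tile $\{-1,0\}$ into two tiles changes $f\circ T^p$ only at $p=0$.

* **The aperiodicity condition is strictly weaker than that of [H].** The function $G=f(x_1)+\sqrt2f(x_2)$ has $\Gamma_G=\mathbb R$, but it is arithmetic in $x_2$ along every periodic orbit.
* **Multiple recurrence counts are covered.** The function $G=\prod_jf(x_j)$ has $\Gamma_G=\mathbb Z$.
* **The moment condition is optimal.** Take independent tiles with $\mathbb ER<\infty=\mathbb ER^2$, $q_j(n)=jn$ and $G=f(x_1)$. Then $\Gamma_G=\mathbb Z$. But $S_N$ counts renewals with infinite variance, so $(S_N-\bar GN)/\sqrt N$ is not tight and the LCLT fails.

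**Corollary.** *Let $0<\delta<1/2$. Let $\mathsf f(x)=x(1+(2x)^\delta)$ on $[0,\frac12]$ and $\mathsf f(x)=2x-1$ on $(\frac12,1]$, with its absolutely continuous invariant probability. The LCLT holds for $\sum_{n\le N}G(\mathsf f^nx,\dots,\mathsf f^{\ell n}x)$ whenever $G$ is Hölder and aperiodic for $\mathsf f\times\dots\times\mathsf f^\ell$. For all indices satisfying (Q), it holds with $\mathbb G=\mathbb Z$ for*
$$\#\{n\le N:\ \mathsf f^{q_j(n)}x>\tfrac12\text{ for all }j\}.$$

Indeed, the first return to $(\frac12,1]$ gives an isomorphic tower with $\mathfrak m(R>n)\asymp n^{-1/\delta}$. All lengths occur, and Hölder functions lift to Lipschitz functions for a suitable $\theta$ [Y].

### 1.4 Mixing processes

Now let $X_p$ take values in a separable metric space, and suppose that the law of $(X_p,X_{p'})$ depends only on $p'-p$. Let $G$ be bounded and $\kappa$-Hölder. After replacing the metric $d$ by $\min(1,d^\kappa)$, we may assume that $G$ is Lipschitz and $d\le1$.

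Let $\mathcal F_{m,n}$ be $\sigma$-algebras that increase with the interval $[m,n]$. Put
$$\beta(r)=\sup_p\beta(\mathcal F_{-\infty,p},\mathcal F_{p+r,\infty}),\qquad b(r)=\sup_p\inf_Z\mathbb E\,d(X_p,Z).$$
Here $Z$ ranges over $\mathcal F_{p-r,p+r}$-measurable variables. The absolute regularity coefficient $\beta(\cdot,\cdot)$ is the total variation distance between the joint law and the product law, and $\beta\le\phi$.

**Theorem B.** *Assume (Q+) and $k<\ell$. Suppose that for some $\alpha\in(0,1]$ and $c>0$ we have $q_j(n+1)-q_j(n)\ge cn^\alpha$ for all $j>k$ and large $n$, and*
$$\sum_{r\ge n}\big(\beta(r)+b(r)\big)=o(n^{1-1/\alpha}).\tag{2}$$
*If no $e^{itG}$, $t\in\Theta$, is $\mu^\ell$-a.e. a function of $x_1,\dots,x_k$, then the LCLT holds. For $k=0$ this condition is also necessary.*

In the notation of [H], (2) holds as soon as $\theta_1>1/\alpha$ and $\kappa\theta_2>1/\alpha$. For polynomial indices we can take $\alpha=1$, and (2) is just summability. Positivity of the variance is part of the conclusion.

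If each $X_p$ is $\mathcal F_{p-r_0,p+r_0}$-measurable for a fixed $r_0$, the sufficiency holds for every bounded measurable $G$. In that case Lemma 1 below needs no approximation step.

### 1.5 Method

We use no transfer operators. On a tower, we exchange two words of equal total length at about $cN$ places. Given everything else, these exchanges are independent coin tosses, and they make the characteristic function decay. We place them near the times $q_j(n)$, where $j$ is the last coordinate that is nondegenerate at the frequency under study. Allowing $j<\ell$ is what gives the exact criterion.

Extracting coin tosses to prove a local limit theorem goes back to McDonald [Mc]. The numbers $h_j$ are analogous to the hexagon balances of Dolgopyat and Sarig [DS]. Restricting to $n$ close to $N$ is an idea of [HK1].

Below, $c$ and $C$ are positive constants independent of $N$, and $N$ is large.

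## 2. Decoupling and the central limit theorem

In this section we use the setting of §1.4, assuming only (Q) and $\sum_r(\beta(r)+b(r))<\infty$. Choose $\mathcal F_{p-r,p+r}$-measurable variables $X_{p,r}$ with $\mathbb Ed(X_p,X_{p,r})\le b(r)+2^{-r}$. Set
$$\gamma(r)=\beta(\lfloor r/3\rfloor)+b(\lfloor r/3\rfloor)+2^{-\lfloor r/3\rfloor}.$$
This sequence is nonincreasing and summable, so $r\gamma(r)\to0$.

**Lemma 1.** *Let $Q,Q'\subset\mathbb Z$ be finite sets at distance $r\ge1$, with $|Q|\le2\ell$. Let $f$ be a bounded function of $(X_p)_{p\in Q\cup Q'}$ that is $L_p$-Lipschitz in $X_p$. Replacing $(X_p)_{p\in Q}$ by an independent copy changes $\mathbb Ef$ by at most*
$$C\gamma(r)\Big(\|f\|_\infty+\sum_{p\in Q}L_p\Big)+C\sum_{p\in Q'}L_p\,\gamma(\operatorname{dist}(p,Q)).$$

*Proof.* In both expectations, replace $X_p$ by $X_{p,\lfloor r/3\rfloor}$ for $p\in Q$, and by $X_{p,\lfloor\operatorname{dist}(p,Q)/3\rfloor}$ for $p\in Q'$. This costs at most the stated amount.

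The time windows of the first kind are at distance at least $r/3$ from those of the second kind. Merging consecutive windows of the same kind gives at most $2|Q|+1$ intervals, with gaps at least $r/3$. By induction, the joint law of the corresponding groups of variables is within $2|Q|\gamma(r)$ of the product law in total variation. Under the product law the two kinds are independent, and the claim follows. ∎

Let $Q_n=\{q_1(n),\dots,q_\ell(n)\}$ and $\rho(n,m)=\operatorname{dist}(Q_n,Q_m)$. Each $q_j$ is eventually strictly increasing, so
$$\#\{m:\rho(n,m)=r\}\le C\quad\text{for all }n,r.\tag{3}$$

**Lemma 2.** *We have $\sum_n|\mathbb EG(\mathbf X_n)-\bar G|\le C$, with terms bounded by $C\gamma(\lfloor cn\rfloor)$. For every finite $U\subset\mathbb N$, $\operatorname{Var}\sum_{n\in U}G(\mathbf X_n)\le C|U|$. The constants depend on $G$ only through its supremum and its Lipschitz constant. Under (Q+), $\sigma_N^2/N$ converges.*

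*Proof.* By (Q), $q_{j+1}(n)-q_j(n)\ge(1-c_0)n$ for large $n$. Repeated use of Lemma 1 gives the first claim. Lemma 1 also gives $|\operatorname{Cov}(G(\mathbf X_n),G(\mathbf X_m))|\le C\gamma(\rho(n,m))$, and with (3) this gives the second claim.

For the last claim, fix $L$. The pairs with $\rho(n,m)>L$ contribute at most $CN\sum_{r>L}\gamma(r)$ to $\sigma_N^2$, in absolute value. Suppose $|q_i(n)-q_j(m)|\le L$ with $n,m\le N$ and $j>k$. If $i<j$, then (Q+) forces $m=o(N)$. If $i=j$, then $n=m$ with finitely many exceptions. So all but $o(N)$ of the pairs with $\rho\le L$ lie on the diagonal or on one of the finitely many lines $a_in-a_jm=s$, $|s|\le L$.

Along each of these lines, $n/m$ tends to a positive constant. Hence each difference $q_i(n)-q_j(m)$ is constant or tends to $\pm\infty$. The times therefore form clusters of one or two points, of fixed shape, that move apart. By Lemma 1 and stationarity of pairs, the covariance converges along the line. The number of lattice points of the line in $[1,N]^2$, divided by $N$, also converges. Let $N\to\infty$ and then $L\to\infty$. ∎

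The next proof adapts Bolthausen's argument [B].

**Lemma 3.** *Let $W=w(X_0,\mathbf X_N)$, where $w$ is bounded and Lipschitz. Locally uniformly in $s$,*
$$\mathbb E\big[We^{is(S_N-\mathbb ES_N)/\sqrt N}\big]=\mathbb E[W]\,e^{-s^2\sigma_N^2/2N}+o(1).$$

*Proof.* Since $r\gamma(r)\to0$, we can choose $L=L_N\to\infty$ with $L=o(\sqrt N)$ and $\gamma(L)=o(N^{-1/2})$. Put
$$Y_n=\frac{G(\mathbf X_n)-\mathbb EG(\mathbf X_n)}{\sqrt N},\qquad Z=\sum_{n\le N}Y_n,\qquad Z_n=\sum_{m\le N:\ \rho(n,m)\le L}Y_m .$$
Let $f(s)=\mathbb E[We^{isZ}]$, so that $f'(s)=i\sum_n\mathbb E[WY_ne^{isZ}]$. We insert
$$e^{isZ}=e^{is(Z-Z_n)}+isZ_ne^{isZ}+O(Z_n^2)$$
and treat the three terms in turn.

If $Q_n$ is at distance more than $L$ from $Q_N\cup\{0\}$, then Lemma 1 with $Q=Q_n$ gives
$$|\mathbb E[Y_nWe^{is(Z-Z_n)}]|\le CN^{-1/2}\gamma(L)+CN^{-1}\sum_{r>L}\gamma(r)=o(1/N).$$
The other $O(L)$ values of $n$ contribute $O(L/\sqrt N)$ in total.

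The variable $V=\sum_nY_nZ_n$ has mean $\sigma_N^2/N+o(1)$. By Lemma 1,
$$|\operatorname{Cov}(Y_nY_{n'},Y_mY_{m'})|\le CN^{-2}\sum_{v\in\{n,n'\},\ v'\in\{m,m'\}}\gamma(\rho(v,v')).$$
Summing over $\rho(n,n'),\rho(m,m')\le L$ and using (3), we get $\operatorname{Var}V\le CL^2/N\to0$.

Finally, $\mathbb EZ_n^2\le CL/N$ by Lemma 2, so the third term contributes $O(L/\sqrt N)$.

Thus $f'(s)=-s(\sigma_N^2/N)f(s)+o(1)$. Since $\sigma_N^2/N$ is bounded, integration gives the lemma. ∎

**The Fourier criterion.** Let $E_N$ be events whose indicators have the form $W$, with $\liminf\mathbb P(E_N)>0$. Put $\varphi_N(t)=\mathbb E[1_{E_N}e^{itS_N}]$. If $\sigma_N^2\ge cN$, then Lemmas 2 and 3 give the central limit theorem conditionally on $E_N$. The standard Fourier inversion argument ([Br, §10.4], [HK1, §4]) then gives (1) conditionally on $E_N$, provided that
$$\lim_{K\to\infty}\limsup_{N\to\infty}\sqrt N\int_{K/\sqrt N\le|t|\le t_1}|\varphi_N(t)|\,dt=0.\tag{4}$$
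This is required for all $t_1>0$ if $\mathbb G=\mathbb R$, and for $t_1=\pi$ if $\mathbb G=\mathbb Z$.

Conversely, the conditional LCLT implies $\varphi_N(t)\to0$ for $t\in\Theta$. For $\mathbb G=\mathbb Z$, it implies that the conditional laws of $S_N$ and $S_N+1$ are asymptotically equal in total variation, which gives the claim. For $\mathbb G=\mathbb R$, write
$$e^{itx}=\sum_{u\in(2\pi/t)\mathbb Z}g(x-u),\qquad g(x)=e^{itx}(1-|tx|/2\pi)_+ .$$
Here $\int g=0$. Apply (1) to the terms with $|u-\bar GN|\le K\sqrt N$, and use tightness for the rest.

## 3. Proof of Theorem B

Here $E_N$ is the whole space and $|t|\le t_1$. For $j>k$ put $\zeta_{j,t}(\mathbf x)=|\int e^{itG(\mathbf x)}d\mu(x_j)|$ and
$$v_{j,t}=\frac{1-\zeta_{j,t}^2}{t^2}=\iint\frac{1-\cos\big(t(G(\mathbf x)-G(\mathbf x'))\big)}{t^2}\,d\mu(x_j)\,d\mu(x_j'),$$
where $\mathbf x'$ is $\mathbf x$ with $x_j$ replaced by $x'_j$. Extend $v_{j,t}$ continuously to $t=0$. These functions are bounded and Lipschitz uniformly in $t$, and $\zeta_{j,t}\le e^{-t^2v_{j,t}/2}$.

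If $\int v_{j,t}\,d\mu^\ell=0$ for all $j>k$, then $e^{itG}$ (or $G$, if $t=0$) is a.e. a function of $x_1,\dots,x_k$. This is excluded. By continuity in $t$, there is $c>0$ such that each $|t|\le t_1$ admits some $j>k$ with $\int v_{j,t}\,d\mu^\ell\ge c$. Fix such a $j$.

**Isolated times.** Let $g\asymp N^\alpha$ be a multiple of $4$ that bounds the gaps $q_j(n+1)-q_j(n)$, $n\ge\lfloor c_0N\rfloor$, from below. Call $n\in(c_0N,N)$ *isolated* if $|q_i(m)-q_j(n)|\ge g/2$ for all $(i,m)\ne(j,n)$ with $m\le N$.

By (Q), pairs with $i\le j$ never violate this inequality. By (Q+), only $o(N)$ pairs with $i>j$ can violate it, each for at most one $n$. So at least $cN$ values of $n$ are isolated. Put
$$e_n=\sum_{(i,m)\ne(j,n),\ m\le N}\gamma(|q_i(m)-q_j(n)|).$$
Summing first over $n$ and then using (2), we obtain
$$\sum_{n\text{ isolated}}e_n\le2\ell N\sum_{s\ge0}\gamma(g/2+sg)\le\frac{CN}{g}\sum_{r\ge g/4}\gamma(r)=o(Ng^{-1/\alpha})=o(1).$$
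Hence there are $c_1>0$ and $\varepsilon_N\to0$ such that at least $c_1N$ isolated $n$ satisfy $e_n\le\varepsilon_N/N$. Let $U$ consist of $M$ of these, where $1\le M\le c_1N$.

**Resampling.** Replace the variables $X_{q_j(n)}$, $n\in U$, by independent copies, one at a time. By Lemma 1, each step changes $\varphi_N(t)$ by at most $Ce_n$. Each new variable occurs in exactly one summand, and no summand contains two of them. Integrating them out gives
$$|\varphi_N(t)|\le\mathbb E\exp\Big(-\frac{t^2}2\sum_{n\in U}v_{j,t}(\mathbf X_n)\Big)+C\varepsilon_N\frac MN.$$
By Lemma 2 and Chebyshev's inequality, the sum exceeds $cM$ outside an event of probability $C/M$. Therefore
$$|\varphi_N(t)|\le e^{-cMt^2}+\frac CM+C\varepsilon_N\frac MN\qquad(|t|\le t_1,\ 1\le M\le c_1N).\tag{5}$$

**Conclusion.** Take $M=\lfloor c_1N\rfloor$ and $t=N^{-1/2}$ in (5), and compare with Lemma 3. This gives $\sigma_N^2\ge cN$.

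Now let $s=\sqrt N|t|\ge K$, with $K$ large, and take $M=\lceil Ns^{-3/2}+K\sqrt N\rceil$. Then (5) gives
$$|\varphi_N(t)|\le e^{-c\sqrt s}+\frac{C}{K\sqrt N}+C\varepsilon_N\Big(s^{-3/2}+\frac K{\sqrt N}\Big).$$
The upper limit in (4) is thus at most $2\int_K^\infty e^{-c\sqrt s}ds+C/K$. So (4) holds, and the LCLT follows.

Conversely, suppose that $k=0$ and $e^{itG}$ is a.e. constant for some $t\in\Theta$. By continuity it is constant on $(\operatorname{supp}\mu)^\ell$. Then $|\varphi_N(t)|=1$, and the LCLT fails. ∎

## 4. Reduction to independent tiles

The next lemma is a form of the regenerative decomposition of Zweimüller [Z] and Korepanov [K]. We include a proof because we need every word to have positive weight. For a word $w$, let $R(w)$ be the sum of the lengths of its letters.

**Lemma 4.** *Suppose $\int R^2d\mathfrak m<\infty$. There is a probability $P$ on nonempty words, with all $P(w)>0$ and $\sum_wP(w)R(w)^2<\infty$, such that a concatenation of independent $P$-distributed words has law $\mathfrak m$.*

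*Proof.* Let $\eta=(1-\theta)/2$ and $K=C_0/\eta$. Starting from $\psi_\emptyset=1$, define
$$\tilde\psi_{we}(y)=g_e(y)\psi_w(ey),\qquad P(we)=\eta\inf\tilde\psi_{we},\qquad\psi_{we}=\tilde\psi_{we}-P(we).$$
If $\operatorname{Lip}\log\psi_w\le K$, then $\operatorname{Lip}\log\tilde\psi_{we}\le C_0+\theta K=(1-\eta)K$, and hence $\operatorname{Lip}\log\psi_{we}\le K$. By induction this bound holds for all words, and all $P(w)$ are positive.

Put $M(w)=\int\psi_w\,d\mathfrak m$ and $\delta=1-\eta e^{-K}$. Since $\int\tilde\psi_{we}\,d\mathfrak m=\int_{[e]}\psi_w\,d\mathfrak m$, we have
$$\sum_eM(we)\le\delta M(w),\qquad M(we)\le C\,\mathfrak m[e]\,M(w),\qquad P(w)\le M(w).$$
Let $w_*$ denote pushforward under prefixing by $w$. Then
$$w_*(\psi_w\mathfrak m)=\sum_e\big[(we)_*(\psi_{we}\mathfrak m)+P(we)\,(we)_*\mathfrak m\big].$$
Iterate this identity from the empty word. The remainder after $n$ steps has mass at most $\delta^n$, so $\mathfrak m=\sum_wP(w)\,w_*\mathfrak m$. Iterating the last identity proves the statement about concatenation.

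Finally, by Cauchy–Schwarz, the words with $n$ letters contribute at most $Cn^2\delta^{n-1}\int R^2d\mathfrak m$ to $\sum_wP(w)R(w)^2$. ∎

Let $(\Sigma',\mu')$ be the tiling space built on these independent words. Subdividing words into letters gives a $1$-Lipschitz map $\pi:\Sigma'\to\Sigma$ that commutes with $T$. By Lemma 4, the projection of $\pi_*\mu'$ to $\Delta$ is absolutely continuous. It is also invariant, so $\pi_*\mu'=\mu$.

Local sets pull back to local sets. The map $\pi$ preserves tameness and the relation $\sim$, and so does its right inverse, which reads each letter as a one-letter word. Hence $\Gamma_{G\circ\pi}=\Gamma_G$.

**Until the end of §5 we therefore assume that the tiles are independent.** A cylinder with labels $e_1,\dots,e_s$ then has measure $\prod_iP(e_i)/\bar R$, where $\bar R=\sum_eP(e)R(e)$. Reflection of $\mathbb Z$ preserves $\mu$ and $d$ and exchanges $T$ with $T^{-1}$. Composing $G$ with it leaves $\Gamma_G$ unchanged. So we may also assume that $X_p=T^p\omega$.

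Let $\mathcal F_{m,n}$ be generated by the tiles meeting $[m,n]$. Let $\nu_x(p,p')$ be the number of tile boundaries of $x$ between $p$ and $p'$. For $\vartheta\in(0,1)$ put
$$\tau_r(x)=\sum_{|p|>r}\vartheta^{\nu_x(0,p)}.$$
If $x$ is tame, then $\tau_r(x)\to0$ as $r\to\infty$.

**Lemma 5.** *We have $\sum_r\mathbb E\min(1,\tau_r)<\infty$ and $\sum_r(\beta(r)+b(r))<\infty$.*

*Proof.* The length $R_0$ is size biased, so $\mathbb ER_0<\infty$. The other lengths $R_i$ are i.i.d. and square integrable. The positions $p>0$ contribute at most
$$R_0+\sum_{i\ge1}\vartheta^i(R_1+\dots+R_i)^2$$
to $\sum_{r\ge0}\min(1,\tau_r)$, and this is integrable. Negative positions are symmetric.

Keep the tiles meeting $[-r,r]$ and use a fixed letter elsewhere. This changes a tiling by at most $\min(1,\tau_{r-1})$, with $\vartheta=\theta$. Hence $\sum b(r)<\infty$.

Take two independent tilings, and let $\zeta$ be the first positive position at which both start a tile. The coupling inequality gives $\beta(r)\le\mathbb P(\zeta>r)$. We use Pitman's coupling theorem ([P]; see also [MT, §13.4]): for two independent discrete renewal processes with the same aperiodic increment law, the first common renewal has finite mean if the increments and both delays have finite mean. Here each delay is at most the corresponding $R_0$. So $\mathbb E\zeta<\infty$, and $\sum\beta(r)<\infty$. ∎

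Thus §2 applies. Indicators of local sets are Lipschitz, so $W=1_{E_N}$ is allowed in Lemma 3, and $\mathbb P(E_N)\to\prod_i\mu(A_i)>0$. Lemma 5 also shows that $T$ is mixing of all orders. This property passes to the original tower, which is a factor.

## 5. Switches

Let $\Gamma\subset\mathbb R$ be a closed subgroup, and write $\|z\|=\operatorname{dist}(z,\Gamma)$. Every large integer is a sum of tile lengths, so tame pairs $x\sim y$ are dense in $\Sigma^2$. By continuity:

$$\text{if $i>k$ and all values of $h_i$ lie in $\Gamma$, then $G$ mod $\Gamma$ does not depend on $x_i$.}\tag{6}$$

### 5.1 The effect of one switch

Fix a nonzero value $h=h_j(\mathbf x,\mathbf y)$. Choose an interval $J\ni0$ that is a union of tiles in both $x_j$ and $y_j$, and outside which they agree. Let $w_0$ and $w_1$ be their respective tilings of $J$. A *switch* exchanges $w_0$ and $w_1$ on a translate of $J$. Replacing $w_0$ by $w_1$ multiplies $\mu$ by a positive constant. Let $\Phi$ make this replacement on $J$ in coordinate $j$, so that $\Phi\mathbf x=\mathbf y$. Define $\tau_r$ using $\vartheta=\theta^{1/|J|}$.

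Suppose that $\omega'$ and $\omega''$ are obtained from $\omega$ by switches on disjoint translates of $J$, and that they differ from each other only on the translate $p_0+J$. Then
$$\sum_{|p-p_0|>r}d(T^p\omega',T^p\omega'')\le\theta^{-1}\tau_r(T^{p_0}\omega).\tag{7}$$
To see this, let $\nu^*$ count the boundaries between $p$ and $p_0$ that are not interior to one of these translates. They are common to all three tilings, so $d(T^p\omega',T^p\omega'')\le\theta^{\nu^*}$. The segment from $p$ to $p_0$ meets at most $\nu^*+1$ of the translates, so $\nu_\omega(p,p_0)<|J|(\nu^*+1)$. This proves (7).

Define $h^r(\mathbf z)$ by keeping only the terms with $|a_jn|\le r$ in $h_j(\mathbf z,\Phi\mathbf z)$. If $j>k$, keep the single term. Then $h^r$ is continuous, and by (7)
$$|h^r(\mathbf z)-h_j(\mathbf z,\Phi\mathbf z)|\le C\tau_r(z_j).\tag{8}$$

Given $\varepsilon\in(0,1)$, choose $r$ with $\tau_r(x_j)<\varepsilon$. Let $B_i$ be the cylinder prescribing the tiles of $x_i$ numbered $-s,\dots,s$. By independence, $\mathbb E[\tau_r\mid B_j]\to\tau_r(x_j)$ as $s\to\infty$. So for large $s$ the cylinder $B_j$ prescribes all tiles in $J$, and
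$$\mu(B_j\cap\{\tau_r<\varepsilon\})>0,\qquad|h^r-h|\le C\varepsilon\ \text{ on }B_1\times\dots\times B_\ell.\tag{9}$$
The constants in (8) and (9) do not depend on $\varepsilon$.

### 5.2 Many independent switches

Assume that $\Gamma_G\not\subset\Gamma$. Let $j$ be the **largest** coordinate for which some value $h=h_j(\mathbf x,\mathbf y)$ lies outside $\Gamma$. Make the choices of §5.1 for this value. Let the integer $K$ exceed the length of an interval that contains all the tiles prescribed by $B_1,\dots,B_\ell$. Put
$$\eta=(1-c_0)/3,\qquad I_N=K\mathbb Z\cap[(1-2\eta)N,(1-\eta)N].$$
By (Q), the sets
$$\{0\},\ q_1(I_N),\ \{q_1(N)\},\ q_2(I_N),\ \{q_2(N)\},\ \dots,\ q_\ell(I_N),\ \{q_\ell(N)\}\tag{10}$$
lie in this order, with gaps at least $cN$.

Call a site $n\in I_N$ *active* if $\omega$ tiles the window $q_j(n)+J$ by $w_0$ or $w_1$. Its *spin* is then $0$ or $1$, respectively. The *cube* of $\omega$ is the set of tilings obtained by choosing the spins at its active sites arbitrarily.

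The windows are disjoint, so all members of a cube have the same active sites, and the cubes partition $\Sigma$. By the product formula for $\mu$, the spins are conditionally i.i.d. given the cube, with a fixed parameter $p_*\in(0,1)$. By (10), the indicator of $E_N$ is constant on each cube.

Call a cube *rich* if it has at least $c_2N$ active sites with the following property. For **all** values of the other spins, changing the spin at the site from $0$ to $1$ changes $S_N$ by an amount $\partial$ that satisfies
$$|\partial|\le C_2,\qquad\|\partial-h\|\le\|h\|/2.\tag{11}$$

**Proposition 6.** *For suitable constants $\varepsilon,c_2,C_2>0$, the cube of $\omega$ is rich with probability $1-O(1/N)$.*

*Proof.* Call $n\in I_N$ *good* if $X_{q_i(n)}\in B_i$ for all $i$ and $\tau_r(X_{q_j(n)})<\varepsilon$. Good sites are active.

*There are many good sites.* Put $f_i=1_{B_i}$ for $i\ne j$, and $f_j=1_{B_j}(1-\tau_r/\varepsilon)_+$. The number of good sites is at least
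$$\sum_{n\in I_N}\prod_if_i(X_{q_i(n)}).$$
For $s>r$ the function $\tau_r-\tau_s$ is $\mathcal F_{-s,s}$-measurable. Substituting it for $\tau_r$ changes $f_j$ by at most $\min(1,\tau_s/\varepsilon)$. By Lemma 5, the process $(f_1(X_p),\dots,f_\ell(X_p))\in[0,1]^\ell$ therefore has summable approximation coefficients.

Apply Lemma 2 to this process. By (9), the displayed sum has mean at least $cN$, and its variance is $O(N)$. So with probability $1-O(1/N)$ there are at least $c_2N$ good sites.

*Good sites satisfy (11).* Let $n$ be good for a tame $\omega$. Let $\omega',\omega''$ lie in its cube and differ only at $n$, where their spins are $0$ and $1$. By (7), the positions farther than $r$ from $q_j(n)$ contribute $O(\varepsilon)$ in total to any of the differences below. The implied constants depend only on $G$, $\theta$ and the indices. In particular $|\partial|\le C(2r+2)$.

Write $S_N(\omega)=\mathcal S(\omega,\dots,\omega)$, where
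$$\mathcal S(\omega_1,\dots,\omega_\ell)=\sum_{m=1}^NG(T^{q_1(m)}\omega_1,\dots,T^{q_\ell(m)}\omega_\ell).$$
Change the arguments from $\omega'$ to $\omega''$ one at a time, starting with the $j$-th. Then $\partial=\sum_i\partial_i$, where $\partial_i$ is the effect of changing argument $i$. There are four cases.

1. **$i<j$.** By (10), all times $q_i(m)$ with $m\le N$ are far from $q_j(n)$. So $|\partial_i|\le C\varepsilon$.

2. **$i>\max(j,k)$.** By maximality of $j$ and (6), $\partial_i\in\Gamma$.

3. **$j<i\le k$.** By (6), $\partial_i$ is congruent mod $\Gamma$ to the part $1\le m\le N$ of a series $h_i$. The full series lies in $\Gamma$ by maximality of $j$. The omitted terms have $a_im\le0$ or $a_im>a_iN$, and these positions are far from $q_j(n)$. So $\|\partial_i\|\le C\varepsilon$.

4. **$i=j$.** By (10) and the choice of $K$, no other switch touches the tiles that the cylinders $B_i$ prescribe around the times $q_i(n)$. Hence $\mathbf z=(T^{q_i(n)}\omega')_i$ lies in $\prod_iB_i$. The terms of $\partial_j$ with $|q_j(m)-q_j(n)|\le r$ sum to $h^r(\mathbf z)$ mod $\Gamma$. For $j>k$ this holds because only $m=n$ occurs, and for $j\le k$ it follows from (6). By (9), $\|\partial_j-h\|\le C\varepsilon$.

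Thus $\|\partial-h\|\le C\varepsilon$ with $C$ independent of $\varepsilon$. Choosing $\varepsilon$ small gives (11). ∎

### 5.3 The characteristic function

**Proposition 7.** *Let $\varphi_N(t)=\mathbb E[1_{E_N}e^{itS_N}]$.*

*(a) If $t_0\Gamma_G\not\subset2\pi\mathbb Z$, then $|\varphi_N(t)|\le C/N$ on a neighbourhood of $t_0$ that does not depend on $N$.*

*(b) If $\Gamma_G\ne\{0\}$, then $|\varphi_N(t)|\le e^{-cNt^2}+C/N$ on a neighbourhood of $0$ that does not depend on $N$.*

*Proof.* Take $\Gamma=(2\pi/t_0)\mathbb Z$ in (a) and $\Gamma=\{0\}$ in (b). By Proposition 6, it suffices to bound the conditional characteristic function on a rich cube. Condition also on the spins at the sites that do not satisfy (11). Number the remaining sites $1,\dots,M$ from left to right, so that $M\ge c_2N$. We regard site $n$ as located at $q_j(n)$.

*Factorization.* Let $B=\lceil\log^2N\rceil$. For $p\in\mathbb Z$, let $O(p)$ consist of the $B$ nearest of these sites in $(-\infty,p]$ and the $B$ nearest in $(p,\infty)$. On a side with fewer sites, take all of them. Each window contains a tile. So changing spins outside $O(p)$ moves $X_p$ by at most $\theta^{B-1}$.

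For $m\le N$, let $O_m$ be the union of the sets $O(q_i(m))$ over the coordinates $i$ on which $G$ depends. Call disjoint sets of sites $U_1,U_2,\dots$ *separated* if no $O_m$ meets two of them.

Given separated sets, condition on the spins outside their union. Let $H_v$ be the value of $S_N$ when the spins in all sets other than $U_v$ are reset to $0$. Let $H_0$ be the value when the spins in all the sets are reset. Up to an error $C\theta^B$, each summand of $S_N$ depends on at most one $U_v$. Hence
$$S_N=H_0+\sum_v(H_v-H_0)+O(N^2\theta^B).$$
The $H_v$ are conditionally independent. So, for bounded $t$, the conditional characteristic function has modulus at most
$$\prod_v|\mathbb Ee^{itH_v}|+C/N.\tag{12}$$

*Single sites.* Join two sites if they lie in a common $O_m$. This graph has at most $N(2\ell B)^2$ edges. By Turán's theorem it has an independent set of size at least $cN/B^2$. Use the elements of this set as the sets $U_v$. Then
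$$|\mathbb Ee^{itH_v}|^2=1-p_*(1-p_*)|e^{it\partial}-1|^2$$
for some $\partial$ satisfying (11).

In case (a) we have $\|\partial\|\ge\|h\|/2$ and $|\partial|\le C_2$. So $|e^{it\partial}-1|\ge c$ on a fixed neighbourhood of $t_0$, and (12) proves (a).

In case (b) we have $|\partial-h|\le|h|/2$. So $|e^{it\partial}-1|\ge c|t|$ for $|t|\le1/|h|$. The product in (12) is then at most $e^{-cNt^2/B^2}$, which is $O(1/N)$ when $B^{-2}\le|t|\le1/|h|$.

*Blocks.* It remains to prove (b) for $|t|\le B^{-2}$. Use the blocks
$$U_v=\{3vB+1,\dots,3vB+B\},\qquad1\le v\le M/(3B)-1.$$
We check that they are separated. Each $O(p)$ meets at most one block, and it meets none unless $p$ lies in the convex hull of $q_j(I_N)$. For each $m\le N$, at most one relevant time $q_i(m)$ lies in that hull, for the following reasons.

* Times with $i<j$ never do, by (10).
* $G$ does not depend on the coordinates $i>\max(j,k)$, by (6) with $\Gamma=\{0\}$.
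* If $j\le i<i'\le k$, then $a_{i'}/a_i>1/c_0>(1-\eta)/(1-2\eta)$, so $a_im$ and $a_{i'}m$ cannot both lie in the hull.

By (11), all single-spin increments of $H_v$ have the sign of $h$ and modulus at least $|h|/2$. Bessel's inequality for the independent spins $\xi_i$ gives
$$\operatorname{Var}H_v\ge\sum_{i\in U_v}\frac{\operatorname{Cov}(H_v,\xi_i)^2}{\operatorname{Var}\xi_i}\ge Bp_*(1-p_*)\frac{h^2}4.$$
The oscillation of $H_v$ is at most $C_2B$, and $|t|C_2B\le1$. With $H_v'$ an independent copy of $H_v$, we get
$$|\mathbb Ee^{itH_v}|^2=\mathbb E\cos\big(t(H_v-H_v')\big)\le1-\tfrac23t^2\operatorname{Var}H_v\le e^{-cBt^2}.$$
There are at least $cN/B$ blocks, so (12) proves (b). ∎

## 6. Proof of Theorem A

**(iii)⇒(i).** By §4 we may assume that the tiles are independent. Apply Proposition 7(b) with all $A_i=\Sigma$ and $t=N^{-1/2}$, and compare with Lemma 3. This gives $\sigma_N^2\ge cN$. Since $\Gamma_G=\mathbb G$, Proposition 7(a) applies at every $t_0\in\Theta$. By compactness, the two parts of Proposition 7 give (4). The mixing LCLT follows.

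**(iii)⇒(ii).** Suppose that $e^{itG}=\lambda u/(u\circ\mathbf T)$ with $t\in\Theta$. Lifting by $\pi$, we may again assume that the tiles are independent. By continuity, $e^{itG}$ does not depend on the sparse coordinates, so $e^{ith_j}=1$ for $j>k$.

Let $j\le k$ and $h=h_j(\mathbf x,\mathbf y)\ne0$, and take $\Phi$ as in §5.1. For a.e. $\mathbf z$ in the domain of $\Phi$, telescoping gives
$$e^{ith_j(\mathbf z,\Phi\mathbf z)}=\lim_{n\to\infty}\frac{u(\mathbf T^{-n}\Phi\mathbf z)}{u(\mathbf T^{-n}\mathbf z)}\cdot\frac{u(\mathbf T^n\mathbf z)}{u(\mathbf T^n\Phi\mathbf z)}.$$
Approximate $u$ in $L^1$ by a function $u'$ of the tiles meeting a bounded interval. For large $n$ we have $u'\circ\mathbf T^{\pm n}\circ\Phi=u'\circ\mathbf T^{\pm n}$. Since $\Phi$ multiplies the measure by a constant, both fractions tend to $1$ in measure. Hence $e^{ith_j(\mathbf z,\Phi\mathbf z)}=1$ a.e.

By (8) and (9), $h$ is an essential value of $\mathbf z\mapsto h_j(\mathbf z,\Phi\mathbf z)$. So $e^{ith}=1$. We conclude that $t\Gamma_G\subset2\pi\mathbb Z$, which contradicts (iii).

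**If (iii) fails, then (i) and (ii) fail.** Here we work on the original space $\Sigma$. The argument is the same for both directions of time.

There is $t\in\Theta$ with $t\Gamma_G\subset2\pi\mathbb Z$. By (6), whose proof does not use independence, $\chi=e^{itG}$ is a function on $\Sigma^k$. If $k=0$, then $\chi$ is constant, and both (i) and (ii) fail. So let $k\ge1$, regard $\mathbf T$ as a map of $\Sigma^k$, and put $\chi_N=\prod_{n=1}^N\chi\circ\mathbf T^n$.

Fix a letter $e$. Let $A$ be the cylinder on which tile $0$ starts at the origin and the tiles $-s,\dots,s$ are all labelled $e$. Put
$$\psi=\min\Big(1,\ \theta^s\sum_{i\in\mathbb Z}\theta^{|i|}R_i\Big)\ge\theta^s.$$
A cylinder with label word $w$ has measure comparable to $\mathfrak m[w]$, and bounded distortion gives $\mathfrak m[ww']\asymp\mathfrak m[w]\,\mathfrak m[w']$. Hence $\mathbb E[R_i\mid A]\le C$ for all $i$, and
$$\mathbb E[\psi\mid A]\le C\theta^s.\tag{13}$$
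Here and below, $C$ does not depend on $s$.

Let $\boldsymbol\omega\in A^k\cap\mathbf T^{-N}A^k$ be tame. Form $\tilde\omega_j$ by keeping the tiles of $\omega_j$ in $[0,a_jN)$ and using the letter $e$ elsewhere. The two tilings agree on $s$ further tiles at each end. Therefore
$$|\chi_N(\boldsymbol\omega)-\chi_N(\tilde{\boldsymbol\omega})|\le C\sum_{j\le k}\big[\psi(\omega_j)+\psi(T^{a_jN}\omega_j)\big].$$
If $\boldsymbol\omega'$ is another such point, then $\tilde\omega_j\sim\tilde\omega'_j$ for all $j$. Changing one coordinate at a time and using $t\Gamma_G\subset2\pi\mathbb Z$, we get
$$\prod_{n\in\mathbb Z}\frac{\chi(\mathbf T^n\tilde{\boldsymbol\omega})}{\chi(\mathbf T^n\tilde{\boldsymbol\omega}')}=1.$$
The product of the factors with $n\notin[1,N]$ is $1+O(\theta^s)$. So there are constants $\lambda_N\in\mathbb S^1$ such that, a.e. on $A^k\cap\mathbf T^{-N}A^k$ and in fact at every tame point of it,
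$$|\chi_N(\boldsymbol\omega)-\lambda_N|\le C\sum_{j\le k}\big[\psi(\omega_j)+\psi(T^{a_jN}\omega_j)\big].\tag{14}$$

First take $\boldsymbol\omega=(\omega,\dots,\omega)$, so that $\chi_N(\boldsymbol\omega)=e^{itS_N}$. Define $E_N$ by $A_0=\dots=A_k=A$ and $A_i=\Sigma$ for $i>k$. By (13), (14) and mixing of all orders,
$$\limsup_N\mathbb E\big[|e^{itS_N}-\lambda_N|\ \big|\ E_N\big]\le C\theta^s.$$
For large $s$ this is less than $1/2$. Then $\varphi_N(t)\not\to0$, and (i) fails.

Next let $\boldsymbol\omega$ have law $\mu^k$, and consider the unitary operator $Vf=(\chi f)\circ\mathbf T$ on $L^2(\mu^k)$. The same estimate shows that
$$\liminf_N|\langle V^N1_{A^k},1_{A^k}\rangle|>0.$$
By Wiener's lemma, the spectral measure of $1_{A^k}$ has an atom. So $Vf=\lambda f$ for some $f\ne0$ and $\lambda\in\mathbb S^1$. Since $\mathbf T$ is ergodic, $|f|$ is constant, and we may take $|f|=1$. Then $u=f\circ\mathbf T^{-1}$ satisfies $\chi=\lambda u/(u\circ\mathbf T)$, and (ii) fails. ∎
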